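\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}

\begin{document}

\title[Sharp bounds for deformations of generic submanifolds]
{Sharp nondegeneracy bounds for deformations of generic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification.} 32V40, 32V35, 58A20, 58A30}
\thanks{{\it Keywords:} generic submanifold, finite type, H\"ormander numbers,
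finite nondegeneracy, deformation.}

\begin{abstract}
We find the least integer $\kappa$ such that every generic submanifold of
given dimension in a complex manifold can be approximated by submanifolds
of type at most $\kappa$ at every point. For fixed CR dimension, $\kappa$
grows like the logarithm of the codimension, whereas the bound of Baouendi,
Rothschild and Zaitsev grows like a power. We also list the H\"ormander
numbers that persist under perturbation, and show that the known bounds for
finite nondegeneracy and strong type are sharp in all dimensions. For a
real-analytic submanifold, all the sharp bounds are achieved by a
real-analytic $1$-parameter deformation.
\end{abstract}

\maketitle

\section{Introduction}

Finite nondegeneracy and finite type are two standard substitutes for Levi
nondegeneracy in the study of real submanifolds of a complex manifold.
Together they imply, for example, that the CR automorphisms form a Lie group
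\cite{BRWZ}. Baouendi, Rothschild and Zaitsev \cite{BRZ} proved that a small
perturbation of a generic submanifold satisfies both conditions at every
point, with bounds depending only on the dimensions. They showed that their
bounds are sharp for hypersurfaces in $\C^2$. Their estimate of the type goes
through an auxiliary notion, the strong type, which uses only a small part of
the available commutators.

In this paper we obtain the optimal bound for the type in all dimensions.
Let $M$ be a real manifold of dimension $m$ and $X$ a complex manifold of
dimension $N$, with $N<m<2N$. A generic submanifold of $X$ of dimension $m$
has CR dimension $n:=m-N$ and codimension $d:=2N-m$. Define integers
$\ell_1,\ell_2,\ldots$ by the identity of formal power series
\begin{equation}\label{ell}
\prod_{j\ge1}(1-t^j)^{\ell_j}=2(1-t)^n-1,
\end{equation}
so that $\ell_1=2n$, $\ell_2=n^2$, $\ell_3=n^2(n+1)$, and put
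\begin{equation}\label{kappa}
\kappa=\kappa(m,N):=\min\{k:\ \ell_1+\cdots+\ell_k\ge 2m\}.
\end{equation}
We call an embedding $M\to X$ {\em generic} if its image is a generic
submanifold, and we give $C^\infty(M,X)$ the Whitney topology.

\begin{Thm}\label{weak}
Let $\tau\colon M\to X$ be a smooth (resp.\ real-analytic) generic
embedding. Every neighborhood of $\tau$ contains a smooth (resp.\
real-analytic) generic embedding whose image is finitely nondegenerate and of
type at most $\kappa$ at every point. Whenever $M$ admits a generic embedding
into $X$, this statement fails for some $\tau$ if $\kappa$ is replaced by
$\kappa-1$.
\end{Thm}

For fixed $n$ and $d\to\infty$, the bound of \cite{BRZ} is of order
$d^{1/n}$, while $\kappa$ is of order $\log d$. For a submanifold of
dimension $102$ in $\C^{101}$, the former is $103$ and the latter is $10$.

Our second result concerns $1$-parameter families. In \cite{BRZ} such
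families are constructed in the smooth category, with explicit bounds when
$X=\C^N$.

\begin{Thm}\label{strong}
Let $\tau\colon M\to X$ be a real-analytic generic embedding and $U$ a
neighborhood of $\tau$. There is a real-analytic map
$\tilde\tau\colon M\times(-1,1)\to X$ with $\tilde\tau(\cdot,0)=\tau$ such
that, for $t\ne0$, the map $\tilde\tau(\cdot,t)$ is a generic embedding in
$U$ whose image is finitely nondegenerate and of type at most $\kappa$ at
every point.

If $\tau$ is only smooth, the same holds with a smooth $\tilde\tau$, except
that $\kappa$ is replaced by $\kappa+1$ when
$\ell_1+\cdots+\ell_\kappa=2m$.
\end{Thm}

Theorems~\ref{weak-precise} and \ref{strong-precise} below say more. They
identify all the H\"ormander numbers that occur stably, and they show that
the bounds of \cite{BRZ} for the order of nondegeneracy and for the strong
type are sharp for every $(m,N)$. We do not know whether the loss of one unit
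for smooth families in the exceptional dimensions is necessary; see
Remark~\ref{open}.

The numbers $\ell_j$ are the dimensions of the graded components of Tanaka's
universal CR Lie algebra \cite{Tan}. They underlie Beloshapka's totally
nondegenerate models \cite{Bel} (see also \cite{Gre}), which describe a
submanifold at a point in general position. Here we have to control all
points, including those where the H\"ormander numbers jump. For systems of
vector fields subject to no integrability condition, genericity of finite
type goes back to Lobry \cite{Lob}, and a sufficient condition of the form
\eqref{kappa}, with the free Lie algebra in place of Tanaka's, is given by
Merker and Porten \cite{MP}. Growth vectors of generic distributions are
studied in \cite{VG,KMS}. We are not aware of an earlier improvement of the
bounds of \cite{BRZ} for embedded submanifolds.

As in \cite{BRZ}, we apply the Thom transversality theorem to semialgebraic
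sets of jets. Section~\ref{def} contains the definitions and the precise
statements. Section~\ref{weights} recalls the Bloom--Graham normal form. In
Section~\ref{jets} we compute the exact codimension of the set of jets with
given H\"ormander numbers, and in Section~\ref{small} we determine when it is
small. The approximation and sharpness results are proved in
Section~\ref{proofweak} and the deformation results in
Section~\ref{proofstrong}. Section~\ref{remarks} contains examples and the
remaining open case.

\section{Definitions and precise results}\label{def}

All manifolds are second countable. By the Whitney topology we mean the union
of the strong $C^r$ topologies, $r<\infty$; see \cite{GG,Hir}. The generic
embeddings form an open set already in the strong $C^1$ topology.

Let $\cM\subset X$ be a generic submanifold of dimension $m$, with defining
functions $\rho^1,\ldots,\rho^d$ near $p\in\cM$, and let $Z$ be local
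holomorphic coordinates. The {\em order of nondegeneracy} of $\cM$ at $p$ is
the least $k\ge1$ such that the vectors
$(\bar L_1\cdots\bar L_s\rho^j_Z)(p)$, $0\le s\le k$, $1\le j\le d$, span
$\C^N$. Here the $\bar L_i$ are arbitrary $(0,1)$ vector fields on $\cM$. If
such a $k$ exists, $\cM$ is {\em finitely nondegenerate} at $p$. The {\em
strong type} at $p$ is the least $k$ such that $\C T_p\cM$ is spanned by the
values of the commutators
$[L_1,[L_2,\ldots,[L_{s-1},\bar L_s]\ldots]]$, $1\le s\le k$, and their
conjugates, where the $L_i$ are $(1,0)$ vector fields. Either invariant is
$\infty$ if there is no such $k$.

Let $H_j(p)\subset\C T_p\cM$ be spanned by the values of all commutators of
length at most $j$ of $(1,0)$ and $(0,1)$ vector fields. The {\em H\"ormander
numbers} of $\cM$ at $p$ form the sequence $\mu=(\mu_1,\ldots,\mu_d)$,
$2\le\mu_1\le\cdots\le\mu_d\le\infty$, determined by
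$$\dim H_j(p)=2n+\#\{l:\mu_l\le j\},\qquad j\ge1 .$$
The {\em type} of $\cM$ at $p$, in the sense of Kohn and Bloom--Graham, is
$\mu_d$.

For a sequence of integers $2\le\mu_1\le\cdots\le\mu_d<\infty$ we write
\begin{equation}\label{cmu}
d_j:=\#\{l:\mu_l=j\},\quad e_j:=\#\{l:\mu_l>j\},\quad
c(\mu):=\sum_{j\ge2}e_j(\ell_j-d_j).
\end{equation}

\begin{Def}
The sequence $\mu$ is {\em admissible} if $d_j\le\ell_j$ for all $j\ge2$ and
$c(\mu)\le m$.
\end{Def}

We shall see in Proposition~\ref{adm} that the maximum of $\mu_d$ over all
admissible sequences is $\kappa$. Let $k_1$ and $k_2$ be the least positive
integers such that
\begin{equation}\label{k12}
d\binom{n+k_1}{n}\ge 2N,\qquad 2n\binom{n+k_2-1}{n}\ge n^2+2m .
\end{equation}
These are the two bounds of \cite[Theorem 2.2]{BRZ}; one always has
$k_1\le3$. We consider the following conditions on a generic embedding, each
required at every point of its image:
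\begin{enumerate}
\item[(A)] the order of nondegeneracy is at most $k_1$;
\item[(B)] the strong type is at most $k_2$;
\item[(C)] the H\"ormander numbers are finite and admissible; in particular,
the type is at most $\kappa$.
\end{enumerate}

\begin{Thm}\label{weak-precise}
Let $\tau\colon M\to X$ be a smooth generic embedding.
\begin{enumerate}
\item[(i)] Every neighborhood of $\tau$ contains a nonempty open set of
generic embeddings satisfying {\rm(A)}, {\rm(B)} and {\rm(C)}.
\item[(ii)] Every strong $C^1$ neighborhood of $\tau$ contains a nonempty
open set $V\subset C^\infty(M,X)$ of generic embeddings with the following
property. The image of each $\sigma\in V$ has a point where the order of
nondegeneracy is at least $k_1$, a point where the strong type is at least
$k_2$, and, for every admissible $\mu$, a point where the H\"ormander numbers
are $\mu$.
\end{enumerate}
If $M$ is real-analytic, both open sets contain real-analytic embeddings.
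\end{Thm}

The assertions about (A) and (B) in part (i) are due to \cite{BRZ}. For the
next theorem, define $\kappa'$ and $k_2'$ like $\kappa$ and $k_2$, but with
$2m+1$ in place of $2m$ in \eqref{kappa} and \eqref{k12}. Then
$\kappa'=\kappa$ unless $\ell_1+\cdots+\ell_\kappa=2m$, in which case
$\kappa'=\kappa+1$; similarly for $k_2'$.

\begin{Thm}\label{strong-precise}
Let $\tau\colon M\to X$ be a generic embedding and $U$ a neighborhood of
$\tau$.
\begin{enumerate}
\item[(i)] If $M$ and $\tau$ are real-analytic, there is a real-analytic map
$\tilde\tau\colon M\times(-1,1)\to X$ with $\tilde\tau(\cdot,0)=\tau$ such
that, for every $t\ne0$, the map $\tilde\tau(\cdot,t)$ is a generic embedding
in $U$ satisfying {\rm(A)}, {\rm(B)} and {\rm(C)}. If $X=\C^N$, one can take
$\tilde\tau(p,t)=\tau(p)+tf(p)$.
\item[(ii)] If $\tau$ is smooth, there is a smooth map $\tilde\tau$ with
$\tilde\tau(\cdot,0)=\tau$ such that, for every $t\ne0$, the map
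$\tilde\tau(\cdot,t)$ is a generic embedding in $U$ that satisfies {\rm(A)}
and has strong type at most $k_2'$ and type at most $\kappa'$ at every point.
Moreover, {\rm(B)} and {\rm(C)} hold for all $t$ outside a countable set.
\end{enumerate}
\end{Thm}

Theorems~\ref{weak} and \ref{strong} follow from these two theorems.

\section{Weighted coordinates}\label{weights}

The results of this section are a version for $k$-jets of the normal form of
Bloom and Graham \cite{BG}; see also \cite[Chapter 4]{BER}. We include proofs
of the exact statements that we need.

Fix integers $2\le\mu_1\le\cdots\le\mu_d$. We use coordinates
$(z,w)\in\C^n\times\C^d=\C^N$ and $(z,u)\in\C^n\times\R^d=\R^m$. The
variables $z_a,\bar z_a$ have weight $1$, and $w_l,u_l$ have weight $\mu_l$.
The coordinate vector fields have the opposite weights. We write $f=O(j)$ if
the Taylor series of $f$ at $0$ contains only monomials of weight at least
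$j$. A germ of a diffeomorphism of $(\R^m,0)$ is {\em filtered} if its
$u_l$-component is $O(\mu_l)$ for each $l$, and similarly for
biholomorphisms of $(\C^N,0)$. Composition with a filtered map preserves each
condition $O(j)$. Since it acts injectively on the finite-dimensional spaces
of jets, the inverse of a filtered map is also filtered.

Consider a germ at $0$ of the form
\begin{equation}\label{graph}
\Im w=\phi(z,\bar z,\Re w),\qquad \phi_l=O(\mu_l),\quad 1\le l\le d,
\end{equation}
with $\id+i\phi_u(0)$ invertible. In the coordinates $(z,u)$, $u=\Re w$, a
basis of its $(0,1)$ vector fields is
\begin{equation}\label{fields}
\bar L_a=\frac{\partial}{\partial\bar z_a}
-i\sum_{l=1}^d\big((\id+i\phi_u)^{-1}\phi_{\bar z_a}\big)_l
\frac{\partial}{\partial u_l},\qquad 1\le a\le n .
\end{equation}
The $(l,s)$ entry of $\id+i\phi_u$ is $O(\mu_l-\mu_s)$, and the same is true
of its inverse. So all terms of $\bar L_a$ have weight at least $-1$, and all
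terms of a commutator of length $j$ of the $L_a,\bar L_a$ have weight at
least $-j$. Evaluating at $0$, we get
\begin{equation}\label{upper}
\dim H_j(0)\le 2n+\#\{l:\mu_l\le j\}.
\end{equation}

A {\em model} is a submanifold $Q_s\subset\C^{n+s}$, $0\le s\le d$, given by
$$\Im w_l=P_l(z,\bar z,\Re w),\qquad 1\le l\le s,$$
where $P_l$ is a real polynomial, homogeneous of weight $\mu_l$, without
linear terms. Thus $P_l$ involves only variables of weight less than $\mu_l$,
and the projection $Q_{s+1}\to Q_s$ maps the fields \eqref{fields} of
$Q_{s+1}$ to those of $Q_s$. The model $Q_0=\C^n$ is regarded as being of
finite type.

\begin{Lem}\label{model}
Let $Q_s$ be a model of finite type at $0$.
\begin{enumerate}
\item[(i)] A holomorphic polynomial that vanishes at $0$ and is real on $Q_s$
is zero.
\item[(ii)] Suppose that $P_{s+1}$ is not of the form $\Im h|_{Q_s}$ with $h$
a holomorphic polynomial, homogeneous of weight $\mu_{s+1}$. Then $Q_{s+1}$
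is of finite type at $0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) The restriction to $Q_s$ is annihilated by the $\bar L_a$ and, being
real, by the $L_a$. It is then annihilated by all their commutators, so it
vanishes near $0$. As $Q_s$ is generic, the polynomial is zero.

(ii) Otherwise the values of the commutators at $0$ span a hyperplane that
projects isomorphically onto $\C T_0Q_s$. By Nagano's theorem (see
\cite[Chapter 3]{BER}), the fields $L_a,\bar L_a$ are tangent to a
real-analytic graph $u_{s+1}=f(z,\bar z,u_1,\ldots,u_s)$ through $0$.
Restricting the CR function $w_{s+1}$ to this graph, we see that
$f+iP_{s+1}$ is a real-analytic CR function on $Q_s$. It extends to a
holomorphic germ. The part $h$ of weight $\mu_{s+1}$ of this germ satisfies
$\Im h|_{Q_s}=P_{s+1}$, a contradiction.
\end{proof}

For $k\ge2$, we call $\min(\mu_l,k+1)$, $1\le l\le d$, the {\em
$k$-truncated} H\"ormander numbers. They depend only on the $k$-jet of an
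embedding.

\begin{Lem}\label{normal}
Let $\mu_d\le k+1$ and $r:=\#\{l:\mu_l\le k\}$. A germ of a generic
submanifold has $k$-truncated H\"ormander numbers $\mu$ if and only if, in
suitable holomorphic coordinates, it has the form \eqref{graph}, where
$d\phi(0)=0$ and the parts $P_l$ of weight $\mu_l$ of $\phi_l$, $l\le r$,
define a model $Q_r$ of finite type at $0$.
\end{Lem}

\begin{proof}
Suppose that the germ has this form, and let $j\le k$. The value at $0$ of a
commutator of length $j$ agrees with that of the corresponding commutator on
$Q_r$, modulo coordinate fields of variables of weight less than $j$. By
homogeneity, the latter value is a combination of the coordinate fields of
the variables of weight exactly $j$. Since $Q_r$ is of finite type, all such
combinations are obtained. Hence equality holds in \eqref{upper} for
$j\le k$.

For the converse it is now enough to bring an arbitrary germ to this form
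for {\em some} weights not exceeding $k+1$. We argue by induction. Assume
that \eqref{graph} holds with $d\phi(0)=0$ and
$\mu_s\le\mu_{s+1}=\cdots=\mu_d=j$, and that $P_1,\ldots,P_s$ define a model
$Q_s$ of finite type. This is true initially with $s=0$, $j=2$. We stop if
$s=d$ or $j=k+1$.

Suppose that some $P_l$, $l>s$, is not of the form $\Im h|_{Q_s}$ with $h$
homogeneous of weight $j$. After renumbering, $l=s+1$, and
Lemma~\ref{model}(ii) allows us to increase $s$ by one.

Otherwise $P_l=\Im h_l|_{Q_s}$ for all $l>s$. Replace these $w_l$ by
$w_l-h_l(z,w_1,\ldots,w_s)$. The induced change of the coordinates $(z,u)$ is
filtered and leaves $z,u_1,\ldots,u_s$ unchanged. In the new coordinates
$P_1,\ldots,P_s$ are the same, and $\phi_l=O(j+1)$ for $l>s$; in particular,
there are still no linear terms. We can therefore raise the weights of
$w_{s+1},\ldots,w_d$ to $j+1$.
\end{proof}

\section{Jet spaces of embeddings with given H\"ormander numbers}\label{jets}

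Let $J^k$ be the space of $k$-jets of maps $(\R^m,0)\to(\C^N,0)$, identified
with polynomial maps of degree at most $k$. Let $G$ be the product of the
group of $k$-jets of diffeomorphisms of $(\R^m,0)$ and the group of $k$-jets
of biholomorphisms of $(\C^N,0)$. It acts on $J^k$ by composition. For
$2\le\mu_1\le\cdots\le\mu_d\le k+1$, let $S^k_\mu\subset J^k$ be the set of
jets of generic embeddings with $k$-truncated H\"ormander numbers $\mu$. This
set is $G$-invariant. It is semialgebraic, since it is defined by rank
conditions on commutators whose values are rational functions of the jet.

With the weights $\mu$, let $R_j$ be the number of monomials of weight $j$
in $(z,\bar z,u)$ and $C_j$ the number of monomials of weight $j$ in $(z,w)$.
Put
$$\delta_j:=R_j-2C_j .$$
Note that $\delta_0=-1$ and $\delta_1=0$.

\begin{Pro}\label{codim}
The set $S^k_\mu$ is nonempty if and only if $\delta_j\ge0$ for
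$2\le j\le k$. In that case
\begin{equation}\label{formula}
\codim S^k_\mu=\sum_{j=2}^k e_j\delta_j .
\end{equation}
\end{Pro}

\begin{proof}
Let $r:=\#\{l:\mu_l\le k\}$. By Lemma~\ref{normal}, $S^k_\mu$ is nonempty if
and only if there is a model $Q_r$ of finite type with weights
$\mu_1,\ldots,\mu_r$. Suppose that there is one. For $2\le j\le k$, the map
$h\mapsto\Im h|_{Q_r}$ on polynomials of weight $j$ is injective by
Lemma~\ref{model}(i). Hence $2C_j\le R_j$.

Conversely, assume $\delta_j\ge0$ for $2\le j\le k$, and suppose that $Q_s$
of finite type has been constructed for some $s<r$. Let $j=\mu_{s+1}$.
Omitting a variable of weight $j$ lowers both $R_j$ and $C_j$ by one. So the
value of $R_j-2C_j$ for the variables of $Q_s$ is at least $\delta_j+1>0$.
There is thus a real polynomial $P_{s+1}$ of weight $j$ that is not of the
form $\Im h|_{Q_s}$. We may remove its linear terms, because
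$u_l=\Im(iw_l)$. By Lemma~\ref{model}(ii), $Q_{s+1}$ is of finite type. This
proves the first assertion.

Let $E\subset J^k$ be the linear space of jets whose $w_l$-component is
$O(\mu_l)$ for each $l$. Let $G_\mu\subset G$ be the subgroup of pairs of
filtered jets; it preserves $E$. A complement to its Lie algebra is the space
$\mathfrak n$ of pairs
$$\xi=\sum_l\xi_l(z,\bar z,u)\frac{\partial}{\partial u_l},\qquad
h=\sum_l h_l(z,w)\frac{\partial}{\partial w_l},$$
where $\xi_l$ is real, $h_l$ is holomorphic, and both contain only monomials
of weights $1,\ldots,\mu_l-1$. All such monomials have degree at most $k$.
Therefore
$$\codim E=\sum_{l=1}^d\sum_{1\le j<\mu_l}2R_j,\qquad
\dim\mathfrak n=\sum_{l=1}^d\sum_{1\le j<\mu_l}(R_j+2C_j).$$
The difference of these numbers is the right-hand side of \eqref{formula}.
So we must prove that
\begin{equation}\label{dim}
\dim S^k_\mu=\dim E+\dim\mathfrak n .
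\end{equation}

Let $\Theta\colon G\times E\to J^k$ be given by the action. Its image
contains $S^k_\mu$ by Lemma~\ref{normal}. Since
$\Theta(\gamma\gamma_1^{-1},\gamma_1g)=\Theta(\gamma,g)$ for
$\gamma_1\in G_\mu$, all its nonempty fibers have dimension at least
$\dim G_\mu$. This gives the inequality $\le$ in \eqref{dim}.

For the opposite inequality, take a model $Q_r$ of finite type, put $P_l=0$
for $l>r$, and let $g_0(z,u):=(z,u+iP(z,\bar z,u))$. Then
$g_0\in E\cap S^k_\mu$. If $g\in E$ is close to $g_0$, the $z$-component and
the real part of the $w$-component of $g$ form a filtered diffeomorphism.
Hence the image of $g$ has the form \eqref{graph}, with $\id+i\phi_u(0)$
invertible. By \eqref{upper} and the lower semicontinuity of $\dim H_j$, we
have $g\in S^k_\mu$. Thus $\Theta$ maps a neighborhood of $(1,g_0)$ into
$S^k_\mu$. It remains to show that its rank at that point is at least
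$\dim E+\dim\mathfrak n$. For this we check that the map
$$\mathfrak n\to J^k/E,\qquad (\xi,h)\mapsto h\circ g_0-\xi g_0,$$
is injective.

The $z$-component of $h\circ g_0-\xi g_0$ is zero. By the homogeneity of
$g_0$, its $w_l$-component contains only monomials of weight less than
$\mu_l$. So if $(\xi,h)$ is in the kernel, then $\xi g_0=h\circ g_0$
identically. The fields $\bar L_a$ of $g_0$ annihilate $g_0$ and
$h\circ g_0$, hence $[\bar L_a,\xi]g_0=0$. This means that $[\bar L_a,\xi]$
is a $(0,1)$ vector field. It annihilates $\bar z$, so it is zero. Since
$\xi$ is real, it commutes with $\Re L_a$ and $\Im L_a$. As $\xi(0)=0$, it
vanishes on the orbit of $0$ under these fields. By Chow's theorem, this
orbit contains a neighborhood of $0$ in $\{u_{r+1}=\cdots=u_d=0\}$, because
$Q_r$ is of finite type. The polynomials $\xi_l$ do not involve
$u_{r+1},\ldots,u_d$, which have weight $k+1$. Hence $\xi=0$. Then
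$h\circ g_0=0$, and $h=0$ because $g_0$ is generic.
\end{proof}

\section{Jet spaces of small codimension}\label{small}

In general $\delta_j$ is a nonlinear function of $d_2,\ldots,d_j$. We show
that it equals $\ell_j-d_j$ whenever the codimension \eqref{formula} is at
most $m+1$. From \eqref{ell} and $\ell_1=2n$ we get
\begin{equation}\label{mixed}
\prod_{j\ge2}(1-t^j)^{\ell_j}=2(1-t)^{-n}-(1-t)^{-2n}
=1-\big((1-t)^{-n}-1\big)^2 .
\end{equation}
The generating functions of $R_j$ and $C_j$ are $(1-t)^{-2n}$ and
$(1-t)^{-n}$, each divided by $\prod_j(1-t^j)^{d_j}$. Consequently
\begin{equation}\label{euler}
1-\sum_{j\ge2}\delta_jt^j=\prod_{j\ge2}(1-t^j)^{\ell_j-d_j}.
\end{equation}

\begin{Lem}\label{mono}
We have $1\le\ell_2\le\ell_3\le\ell_4\le\cdots$.
\end{Lem}

\begin{proof}
Take as an alphabet the monomials in $(z,\bar z)$ that involve both $z$ and
$\bar z$, weighted by their degree. Its generating function is
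$((1-t)^{-n}-1)^2$. Order the alphabet so that letters of larger weight are
smaller. Every word is uniquely a nonincreasing product of Lyndon words, that
is, of words strictly smaller than all their nontrivial rotations
\cite[Chapter 5]{Lot}. By \eqref{mixed}, the number of Lyndon words of weight
$j\ge2$ is therefore $\ell_j$. A Lyndon word starts with a letter of maximal
weight. If this letter is multiplied by $z_1$, it becomes strictly smaller
than all the other letters of the word, so we obtain a Lyndon word of weight
$j+1$. This operation is injective.
\end{proof}

\begin{Lem}\label{linear}
Let $(b_j)_{j\ge2}$ be either of the sequences $(\delta_j)$ and
$(\ell_j-d_j)$. Suppose that $b_j\ge0$ for $2\le j<\mu_d$ and that
$\sum_{j\ge2} e_jb_j\le m+1$. Then $\delta_j=\ell_j-d_j$ for
$2\le j\le\mu_d$.
\end{Lem}

\begin{proof}
List the integers $j$, $2\le j<\mu_d$, in increasing order, repeating $j$
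exactly $b_j$ times. Let $\alpha\le\beta$ be the first two entries, and put
$\nu:=\min(\alpha+\beta,\mu_d+1)$. If there are fewer than two entries, put
$\nu:=\mu_d+1$. Expanding the product, we find
$$\prod_{j\ge2}(1-t^j)^{b_j}\equiv1-\sum_{j\ge2}b_jt^j \pmod{t^\nu}.$$
The exponents in such a product are determined recursively by its
coefficients. Comparing with \eqref{euler}, we obtain in both cases
\begin{equation}\label{agree}
b_j=\delta_j=\ell_j-d_j,\qquad 2\le j<\nu .
\end{equation}
It remains to exclude the case $\nu=\alpha+\beta\le\mu_d$.

In that case $e_j\ge1$ for $j<\nu$, so
$$\sum_j e_jb_j\ge e_\alpha+e_\beta+\sum_{\beta<j<\nu}b_j .$$
By \eqref{agree} and $b_\alpha\ge1$, and because $\mu_d\ge\nu$, we have
$$e_\alpha\ge d+1-(\ell_2+\cdots+\ell_\alpha),\qquad
e_\beta\ge1+\sum_{\beta<j<\nu}d_j .$$
Using \eqref{agree} again and then Lemma~\ref{mono}, we get
$$\sum_j e_jb_j\ge d+2+\sum_{s=1}^{\alpha-1}(\ell_{\beta+s}-\ell_{1+s})
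\ge d+2+\ell_{\beta+1}-\ell_2 .$$
If $n\ge2$, then $\ell_{\beta+1}-\ell_2\ge\ell_3-\ell_2=n^3\ge2n$. If $n=1$,
then $b_2\le\ell_2=1$, so $\beta\ge3$ and
$\ell_{\beta+1}-\ell_2\ge\ell_4-\ell_2=3-1=2n$. In both cases the sum is at
least $m+2$, contrary to the hypothesis.
\end{proof}

\begin{Pro}\label{adm}
\begin{enumerate}
\item[(i)] The maximum of $\mu_d$ over all admissible sequences is $\kappa$.
\item[(ii)] If $\mu$ is admissible and $k=\mu_d$, then $S^k_\mu$ is nonempty
and has codimension $c(\mu)\le m$.
\item[(iii)] For $k\ge2$, the $k$-jets of generic embeddings of type greater
than $k$ form a set of codimension at least
$$\min(m+2,\ \ell_1+\cdots+\ell_k-m+1).$$
\item[(iv)] The $\kappa$-jets of generic embeddings whose $\kappa$-truncated
H\"ormander numbers are not admissible form a set of codimension at least
$m+1$.
\end{enumerate}
\end{Pro}

\begin{proof}
If $\mu_d=k+1$ and $d_j\le\ell_j$ for $2\le j\le k$, then
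\begin{equation}\label{lower}
c(\mu)\ge\sum_{j=2}^k(\ell_j-d_j)\ge\sum_{j=2}^k\ell_j-(d-1)
=\ell_1+\cdots+\ell_k-m+1 .
\end{equation}

(i) If $\mu$ is admissible, \eqref{lower} gives $\ell_1+\cdots+\ell_k<2m$ for
$k=\mu_d-1$. Hence $\mu_d\le\kappa$. To attain this value, list the integers
$2,\ldots,\kappa-1$ in increasing order, repeating $j$ exactly $\ell_j$
times, and let $L$ be the length of the list. Keep the first $\min(L,d-1)$
entries and complete them to a sequence of length $d$ with entries equal to
$\kappa$. If $L\le d-1$, then $c(\mu)=0$ and $d_\kappa=d-L\le\ell_\kappa$ by
\eqref{kappa}. Otherwise $d_\kappa=1$, and $e_j=1$ for each $j<\kappa$ with
$d_j<\ell_j$. Then equality holds in \eqref{lower} with $k=\kappa-1$, and so
$c(\mu)\le m$.

(ii) Lemma~\ref{linear}, with $b_j=\ell_j-d_j$, gives
$\delta_j=\ell_j-d_j\ge0$ for $2\le j\le k$. Now apply
Proposition~\ref{codim}.

(iii) The set is the union of the $S^k_\mu$ with $\mu_d=k+1$. Suppose that
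one of them is nonempty and has codimension at most $m+1$. By
Proposition~\ref{codim} and Lemma~\ref{linear}, with $b_j=\delta_j$, we have
$\ell_j-d_j=\delta_j\ge0$ for $2\le j\le k$. So its codimension is $c(\mu)$,
and \eqref{lower} applies.

(iv) Let $S^\kappa_\mu$ be nonempty and of codimension at most $m$. By (iii),
$\mu_d\le\kappa$. As in the proof of (iii), $\ell_j-d_j=\delta_j\ge0$ for
$2\le j\le\mu_d$, and the codimension is $c(\mu)$. Thus $\mu$ is admissible.
\end{proof}

\section{Proof of Theorems~\ref{weak} and \ref{weak-precise}}\label{proofweak}

For conditions (A) and (B) we use the following codimension formulas from
\cite[Propositions 4.1 and 5.2]{BRZ}.

\begin{Pro}[\cite{BRZ}]\label{brz}
For $k\ge1$, the $(k+1)$-jets of generic embeddings with order of
nondegeneracy greater than $k$ form a nonempty semialgebraic subset of
$J^{k+1}$ of codimension
$$m+2+2\Big(d\binom{n+k}{n}-2N\Big).$$
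For $k\ge2$, the $k$-jets of generic embeddings of strong type greater than
$k$ form a nonempty semialgebraic subset of $J^k$ of codimension
$$\max\Big(0,\ 2n\binom{n+k-1}{n}-n^2-m+1\Big).$$
\end{Pro}

A $G$-invariant semialgebraic set $S\subset J^k$ determines a subset $S(M,X)$
of $J^k(M,X)$. Over a chart of $M$ and a holomorphic chart of $X$, it is the
product of the two charts with $S$. Hence $S(M,X)$ is a countable union of
submanifolds of codimension at least $\codim S$, and it is closed if $S$ is
closed.

\begin{proof}[Proof of Theorem~\ref{weak-precise}(i)]
Fix $k\ge\max(k_1+1,k_2,\kappa)$. Let $\Sigma\subset J^k$ be the closure of
the set of jets of generic embeddings for which one of (A), (B), (C) fails at
the origin. It is $G$-invariant and semialgebraic. Taking the closure does
not change the dimension of a semialgebraic set, so Propositions~\ref{adm}
and \ref{brz} give
\begin{equation}\label{Sigma}
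\codim\Sigma\ge m+1 .
\end{equation}
The maps whose $k$-jets avoid $\Sigma(M,X)$ form an open set, which is dense
by Thom's transversality theorem \cite{GG,Hir}. Intersecting it with the open
set of generic embeddings proves (i).
\end{proof}

For sharpness we need a converse to this argument. Since the jets of a map
cannot be prescribed independently at nearby points, it is not immediate that
a set of codimension at most $m$ is met transversally by some map. The next
lemma is closely related to the work of Bernard and Mandorino \cite{BeM} on
the codimension of the set of nontransversal jets; we give a direct proof.
We identify jets with different sources in $\R^m$ by translation.

\begin{Lem}\label{converse}
Let $S$ be a nonempty submanifold of codimension $c\le m$ in the space of
$k$-jets at $0$ of maps $\R^m\to\R^q$. There is a polynomial map $f$ such
that $j^k_0f\in S$ and $x\mapsto j^k_xf$ is transversal to $S$ at $x=0$.
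\end{Lem}

\begin{proof}
We may assume $c\ge1$. The jet coordinates are $y_\beta=\partial^\alpha f_\nu$,
where $\beta=(\alpha,\nu)$. Order the indices $\beta$ lexicographically by
$(|\alpha|,\alpha_m,\ldots,\alpha_1,\nu)$. Write $\beta+\epsilon_i$ for the
index obtained by increasing $\alpha_i$ by one. Adding $\epsilon_i$ preserves
the order, and $\beta<\beta+\epsilon_1<\cdots<\beta+\epsilon_m$.

After shrinking $S$, its projections to all initial segments of the
coordinates have constant rank. Then $S$ is locally given by equations
$$F_a:=y_{\beta_a}-G_a=0,\qquad 1\le a\le c,\quad \beta_1<\cdots<\beta_c,$$
where $G_a$ depends only on the free coordinates $y_\beta$ with
$\beta<\beta_a$. Here an index, or its coordinate, is called {\em free} if it
is not one of $\beta_1,\ldots,\beta_c$. The free $y_\beta$ of order at most
$k+1$ are coordinates on the preimage $\tilde S$ of $S$ in the space of
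$(k+1)$-jets. For $j^{k+1}_0f\in\tilde S$, the Jacobian matrix of
$x\mapsto F(j^k_xf)$ at $0$ has entries
$$A_{ai}=y_{\beta_a+\epsilon_i}
-\sum_{\beta<\beta_a}\frac{\partial G_a}{\partial y_\beta}\,
y_{\beta+\epsilon_i}.$$
As a function on $\tilde S$, the entry $A_{ai}$ depends only on the free
$y_\beta$ with $\beta\le\beta_a+\epsilon_i$. If $\beta_a+\epsilon_i$ is free,
the derivative of $A_{ai}$ with respect to that coordinate is $1$. We must
find a point of $\tilde S$ where $A$ has rank $c$.

Suppose that there is none. Let $a$ be least such that the rows
$A_1,\ldots,A_a$ are dependent at every point. Near a point where
$A_1,\ldots,A_{a-1}$ are independent, we have
\begin{equation}\label{rows}
A_a=\sum_{b<a}\lambda_bA_b
\end{equation}
with smooth $\lambda_b$. At this point the common kernel of
$A_1,\ldots,A_{a-1}$ has dimension $m-a+1$. So the position $i$ of the last
nonzero entry of a vector in this kernel takes $m-a+1$ different values. At
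most $c-a\le m-a$ of the indices $\beta_a+\epsilon_i$ are not free. Hence
there is a vector $v$ in the kernel, with last nonzero entry $v_i$, such that
$\beta:=\beta_a+\epsilon_i$ is free.

Differentiate \eqref{rows} with respect to $y_\beta$ and apply the result to
$v$. Among the entries $A_{bi'}$ with $b\le a$ and $i'\le i$, only $A_{ai}$
depends on $y_\beta$. Also $A_bv=0$ for $b<a$. We obtain $v_i=0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak-precise}(ii)]
Consider the following sets of jets of generic embeddings:
\begin{itemize}
\item the sets $S^{\mu_d}_\mu$ with $\mu$ admissible;
\item the $k_1$-jets with order of nondegeneracy greater than $k_1-1$, if
$k_1>1$;
\item the $(k_2-1)$-jets of strong type greater than $k_2-1$, if $k_2>2$.
\end{itemize}
If $k_1=1$ or $k_2=2$, the corresponding assertion is trivial. There are
finitely many of these sets. By Propositions~\ref{adm} and \ref{brz} and the
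minimality of $k_1$ and $k_2$, each is nonempty and has codimension at most
$m$.

Let $S\subset J^k$ be one of them. Choose a point $p\in M$ and coordinates
centered at $p$ and $\tau(p)$. Apply Lemma~\ref{converse} to the product of
$\C^N$ with a stratum of $S$ of maximal dimension, to obtain a polynomial map
$f$. Every map sufficiently $C^{k+1}$-close to $f$ near $0$ has a jet in
$\C^N\times S$ at some point near $0$. This property is unaffected by real
linear changes in the source and complex affine changes in the target. These
act transitively on $1$-jets of generic embeddings, so we may assume
$j^1_0f=j^1_0\tau$.

Let $\psi$ be a cutoff function equal to $1$ near $0$. As $\rho\to0$, the
maps $\tau+\psi(x/\rho)(f-\tau)$ tend to $\tau$ in $C^1$, and each of them
equals $f$ near $0$. Perform this modification for each of the sets $S$, at
distinct points $p$ and with small $\rho$. The result is a generic embedding
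in the given $C^1$ neighborhood of $\tau$, and a sufficiently small
neighborhood $V$ of it has the required property.
\end{proof}

The last assertion of Theorem~\ref{weak-precise} follows from the density of
real-analytic maps in $C^\infty(M,X)$; see \cite{Gra} and
\cite[Chapter 2]{Hir}. In view of Proposition~\ref{adm}(i), this also proves
Theorem~\ref{weak}.

\section{Proof of Theorems~\ref{strong} and \ref{strong-precise}}
\label{proofstrong}

Embed $X$ as a closed real-analytic submanifold of some $\R^q$ \cite{Gra},
and let $\Pi\colon T\to X$ be the real-analytic projection of a tubular
neighborhood. For $X=\C^N$ we take $T=X$ and $\Pi=\id$. Let $k$ and $\Sigma$
be as in Section~\ref{proofweak}, with $k\ge\max(k_2',\kappa')$. Composition
with $\Pi$ gives a submersion $J^k(M,T)\to J^k(M,X)$.

Fix continuous fiber norms on the jet bundles of maps $M\to\R^q$. There are an
integer $r>k$ and a positive continuous function $\varepsilon$ on $M$ such
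that
\begin{equation}\label{smallf}
|j^r_pf|<\varepsilon(p),\qquad p\in M,
\end{equation}
implies that $\tau+f$ takes values in $T$ and that $\Pi\circ(\tau+f)$ is a
generic embedding in $U$. We treat the smooth case in Step 1 and the
real-analytic case in Steps 2 and 3.

\subsection{Step 1}
We look for $\tilde\tau$ of the form
$$\tilde\tau(p,t)=\Pi\big(\tau(p)+tf(p,t)\big),\qquad
f\in C^\infty(M\times(-1,1),\R^q).$$
Consider the map sending $j^k_{(p,t)}f$ to $j^k_p\tilde\tau(\cdot,t)$. It is
a submersion to $J^k(M,X)$ on the open set where $t\ne0$ and
$\tau(p)+tf(p,t)\in T$. So the preimage of a set $S(M,X)$ is a countable
union of submanifolds of codimension at least $\codim S$.

We apply this to $\Sigma$ and to the three sets of jets on which,
respectively, the order of nondegeneracy exceeds $k_1$, the strong type
exceeds $k_2'$, and the type exceeds $\kappa'$. These three sets have
codimension at least $m+2$, by Propositions~\ref{brz} and \ref{adm}(iii). By
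Thom's theorem we can choose $f$ such that $j^kf$ is transversal to all the
resulting submanifolds and each $f(\cdot,t)$ satisfies \eqref{smallf}. Since
$M\times(-1,1)$ has dimension $m+1$, the three sets are avoided for $t\ne0$.
By \eqref{Sigma}, the set $\Sigma(M,X)$ is met for at most countably many
$(p,t)$ with $t\neq0$. This proves Theorem~\ref{strong-precise}(ii).

\subsection{Step 2}
Now let $M$ and $\tau$ be real-analytic. We shall find a real-analytic
$f\colon M\to\R^q$ satisfying \eqref{smallf} such that the $k$-jets of
$$\tilde\tau(\cdot,t):=\Pi\circ(\tau+tf)$$
avoid $\Sigma(M,X)$ for $0<|t|<1$. Transversality in $(p,t)$ does not suffice
for this, because $\Sigma$ may have codimension exactly $m+1$. Instead we
keep the jets of $f$ away from the limiting directions of $\Sigma(M,X)$ along
the jets of $\tau$.

Cover $M$ by compact sets $K_j$, $j\ge1$, each a cube in a real-analytic
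chart. Choose smooth functions $0\le\psi_j\le1$, with compact support in
these charts and equal to $1$ near $K_j$. We may assume that the supports form
a locally finite family. In the $j$th chart, we regard $k$-jets of maps to
$\R^q$ as pairs $(x,\Lambda)\in\R^m\times\R^D$. For a small $\rho_j>0$, let
$B_j$ be the set of $(x,\Lambda)$, with $x\in K_j$ and $|\Lambda|\le\rho_j$,
such that at least one of the two jets $\Pi\circ(j^k_x\tau\pm\Lambda)$ lies
in $\Sigma(M,X)$. This is a compact semianalytic set, and
$\dim B_j\le D-1$ by \eqref{Sigma}.

Let $Y_j$ be the closure of
$$\{(s,x,\Lambda):\ 0<s\le\rho_j,\ |\Lambda|\le1,\ (x,s\Lambda)\in B_j\},$$
and put $Z_j:=\{(x,\Lambda):(0,x,\Lambda)\in Y_j\}$. The displayed set is
semianalytic of dimension at most $D$, so its frontier has dimension at most
$D-1$. Thus $Z_j$ is a compact subanalytic set with $\dim Z_j\le D-1$. If it
is empty, we replace it by a point.

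We use two standard facts, for which we refer to \cite{BiM}. First, by the
\L ojasiewicz inequality, there are $A_j>0$ and $0<\theta_j\le1$ such that
\begin{equation}\label{loj}
\dist\big((x,\Lambda),Z_j\big)\le A_js^{\theta_j},\qquad
(s,x,\Lambda)\in Y_j .
\end{equation}
Second, by the uniformization theorem, $Z_j$ is the image of a compact
real-analytic manifold of dimension at most $D-1$ under a real-analytic map.
Hence, for $0<\lambda\le1$, it can be covered by at most a constant times
$\lambda^{1-D}$ balls of radius $\lambda$.

In Step 3 we construct a smooth $f$ satisfying \eqref{smallf}, and continuous
functions $s_j\colon K_j\to(0,\rho_j]$, such that for all $j$ and $x\in K_j$,
\begin{equation}\label{goal}
|j^k_xf|<s_j(x),\qquad
\dist\Big(\Big(x,\frac{j^k_xf}{s_j(x)}\Big),Z_j\Big)>A_js_j(x)^{\theta_j}.
\end{equation}
These conditions on $f$ are open in the Whitney topology, so we may then take
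$f$ to be real-analytic. Suppose that
$j^k_x\tilde\tau(\cdot,t)\in\Sigma(M,X)$ for some $x\in K_j$ and $0<|t|<1$.
Then $(x,|t|j^k_xf)\in B_j$, and therefore
$$\big(|t|s_j(x),\ x,\ j^k_xf/s_j(x)\big)\in Y_j .$$
By \eqref{loj}, this contradicts \eqref{goal}. So $f$ has the required
property.

\subsection{Step 3}
We take $f$ to be a random map multiplied by a small, slowly varying weight.
The estimate below is a covering argument in the spirit of Yomdin's
quantitative transversality \cite{Yom}.

Put $\eta_j:=\theta_j/(8D)$. Choose integers $\nu_i$ such that
$\nu_i\ge r/\eta_j$ whenever the support of $\psi_i$ meets $K_j$. For
constants $0<c_i\le1$, to be chosen later, let
$$\chi:=\sum_i c_i\psi_i^{\nu_i},\qquad f:=\chi\sum_i\psi_ig_i .$$
Here $g_i$ is a polynomial map of degree at most $k$ in the $i$th chart. The
$g_i$ are independent and uniformly distributed in the unit ball of the
$D$-dimensional space of such maps.

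Fix $j$, and write $\theta=\theta_j$, $\eta=\eta_j$. The letter $A$ will
denote constants that may depend on $j$, but not on the $c_i$ or the $g_i$.
On $K_j$ we have
$$|j^r(c_i\psi_i^{\nu_i})|\le Ac_i\psi_i^{\nu_i-r}
\le A(c_i\psi_i^{\nu_i})^{1-\eta},$$
and hence
\begin{equation}\label{slow}
|j^r\chi|\le A\chi^{1-\eta},\qquad |j^rf|\le A\chi^{1-\eta}.
\end{equation}
Set $s_j:=\chi^{1-2\eta}$ and $\Phi(x):=j^k_xf/s_j(x)$. Since $r>k$, it
follows from \eqref{slow} that $|\Phi|\le A\chi^\eta$ and $|d\Phi|\le A$ on
$K_j$. Thus, if $\chi$ is small enough on $K_j$, then \eqref{smallf}, the
bound $s_j\le\rho_j$ and the first inequality in \eqref{goal} hold there for
all choices of the $g_i$.

Fix $x\in K_j$ and the $g_i$ with $i\ne j$. Then $\Phi(x)$ is an affine
function of $g_j$. Its linear part is triangular in the monomial basis, with
determinant a constant multiple of
$(\chi(x)/s_j(x))^D=\chi(x)^{\theta/4}$. Therefore the distribution of
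$\Phi(x)$ has density at most $A\chi(x)^{-\theta/4}$.

For an integer $\nu\ge0$, let
$$K_{j,\nu}:=\{x\in K_j:\ 2^{-\nu-1}<\chi(x)\le2^{-\nu}\},\qquad
\lambda:=2^{-\nu\theta/2}.$$
Suppose that the second inequality in \eqref{goal} fails at some
$x\in K_{j,\nu}$. Since $1-2\eta\ge1/2$, the point $(x,\Phi(x))$ is within
$A\lambda$ of $Z_j$. So it lies in one of a fixed collection of at most
$A\lambda^{1-D}$ balls of radius $A\lambda$. For each of these balls whose
projection to $\R^m$ meets $K_{j,\nu}$, fix in advance a point
$x'\in K_{j,\nu}$ in that projection. If $(x,\Phi(x))$ lies in the ball,
then, because $|d\Phi|\le A$ on the cube $K_j$, the vector $\Phi(x')$ lies in
a fixed ball of radius $A\lambda$ in $\R^D$. This event has probability at
most $A\lambda^D2^{\nu\theta/4}$. Hence the probability of a failure on
$K_{j,\nu}$ is at most
$$A\lambda^{1-D}\lambda^D2^{\nu\theta/4}=A2^{-\nu\theta/4}.$$
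Summing over the $\nu$ with $K_{j,\nu}\neq\emptyset$, we find that the
probability of a failure on $K_j$ is at most
$A(\max_{K_j}\chi)^{\theta/4}$.

Now choose the $c_i$ so small that, for every $j$, this bound is at most
$2^{-j-1}$ and the earlier smallness requirement on $K_j$ is met. This is
possible because each $c_i$ is subject to finitely many conditions. Then
\eqref{goal} holds for all $j$ with probability at least $1/2$. This
completes the proofs of Theorems~\ref{strong-precise} and \ref{strong}.
\qed

\section{Remarks and examples}\label{remarks}

\begin{Rem}
Taking logarithms in \eqref{ell} gives
$$\sum_{s\mid j}s\,\ell_s=\sum_{\zeta^n=1}(1-2^{-1/n}\zeta)^{-j}.$$
Hence $\ell_j\sim\lambda^j/j$ as $j\to\infty$, where
$\lambda=(1-2^{-1/n})^{-1}$. For fixed $n$ and $d\to\infty$, it follows that
$$\kappa\sim\frac{\log d}{\log\lambda},\qquad\text{whereas}\qquad
k_2\sim\big((n-1)!\,d\big)^{1/n}.$$
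By Theorem~\ref{weak-precise}(ii), $k_2$ is optimal for the strong type. So
the gap between the two bounds cannot be closed by a better estimate of the
strong type.
\end{Rem}

\begin{Exa}
For $n=1$ we have $k_2=d+3$, and the $\ell_j$ are
$2,1,2,3,6,9,18,30,56,99,\ldots$. The optimal bound for the type is as
follows.
\begin{center}
\smallskip
\begin{tabular}{c|ccccccc}
$d$ & 1--2 & 3--5 & 6--9 & 10--18 & 19--33 & 34--61 & 62--111\\
\hline
$\kappa$ & 4 & 5 & 6 & 7 & 8 & 9 & 10
\end{tabular}
\smallskip
\end{center}
The first case with $\kappa<k_2$ is that of four-dimensional submanifolds of
$\C^3$. The admissible sequences are then $(2,3)$, $(2,4)$, $(3,3)$ and
$(3,4)$, with $c(\mu)=0,2,2,3$ respectively. Compare the degenerations of
plane fields on four-manifolds studied in \cite{KMS}.
\end{Exa}

\begin{Exa}
For hypersurfaces, $\kappa=k_2$ equals $4$ if $N=2$, equals $3$ if $N=3$, and
equals $2$ if $N\ge4$. By Theorem~\ref{weak-precise}(ii), there is thus a
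hypersurface in $\C^3$ whose Levi form vanishes at some point, and for which
this remains true after any sufficiently small perturbation. In all three
cases $\kappa'=\kappa$ and $k_2'=k_2$.
\end{Exa}

\begin{Rem}\label{open}
One case is not settled here. Suppose that $\tau$ is smooth but not
real-analytic, and that $\ell_1+\cdots+\ell_\kappa=2m$. We do not know
whether $\tau$ can always be deformed so that the type is at most $\kappa$
for {\em every} $t\ne0$. Theorem~\ref{strong-precise}(ii) gives this outside
a countable set of $t$, and the bound $\kappa+1$ for the remaining $t\neq0$.
The same question arises for the strong type when $k_2'\ne k_2$. For fixed
$n$, each value of $\kappa$ or $k_2$ yields at most one such codimension $d$.

A count of codimensions cannot answer this question. For functions on the
circle, the condition $f=f'=0$ has codimension $2$, one more than the
dimension of the source. Yet a smooth function with infinitely many simple
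zeros is not the limit, as $t\to0$, of a smooth family $f_t$, $t>0$, of
functions with only simple zeros. Indeed, the number of zeros of $f_t$ would
be finite and constant, and would also have to tend to infinity. In
particular, the argument of Steps 2 and 3 cannot be extended to smooth maps
for arbitrary sets $\Sigma$ of codimension $m+1$.
\end{Rem}

\begin{thebibliography}{BRWZ}

\bibitem[BER]{BER} M.~S. Baouendi, P. Ebenfelt, L.~P. Rothschild,
{\em Real Submanifolds in Complex Space and Their Mappings},
Princeton Math. Series 47, Princeton Univ. Press, 1999.

\bibitem[BRWZ]{BRWZ} M.~S. Baouendi, L.~P. Rothschild, J. Winkelmann,
D. Zaitsev, Lie group structures on groups of diffeomorphisms and
applications to CR manifolds, {\em Ann. Inst. Fourier} 54 (2004), 1279--1303.

\bibitem[BRZ]{BRZ} M.~S. Baouendi, L.~P. Rothschild, D. Zaitsev,
Deformation of generic submanifolds in a complex manifold. Numbering refers
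to the arXiv version of August 2006.

\bibitem[Bel]{Bel} V.~K. Beloshapka, Universal models for real submanifolds,
{\em Math. Notes} 75 (2004), 475--488.

\bibitem[BeM]{BeM} P. Bernard, V. Mandorino, Some remarks on Thom's
transversality theorem, arXiv:1206.6950.

\bibitem[BiM]{BiM} E. Bierstone, P.~D. Milman, Semianalytic and subanalytic
sets, {\em Publ. Math. IH\'ES} 67 (1988), 5--42.

\bibitem[BG]{BG} T. Bloom, I. Graham, On ``type'' conditions for generic real
submanifolds of $\C^n$, {\em Invent. Math.} 40 (1977), 217--243.

\bibitem[GG]{GG} M. Golubitsky, V. Guillemin, {\em Stable Mappings and Their
Singularities}, Graduate Texts in Math. 14, Springer, 1973.

\bibitem[Gra]{Gra} H. Grauert, On Levi's problem and the imbedding of
real-analytic manifolds, {\em Ann. of Math.} 68 (1958), 460--472.

\bibitem[Gre]{Gre} J. Gregorovi\v c, On the Beloshapka's rigidity conjecture
for real submanifolds in complex space, arXiv:1807.03502.

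\bibitem[Hir]{Hir} M.~W. Hirsch, {\em Differential Topology}, Graduate Texts
in Math. 33, Springer, 1976.

\bibitem[KMS]{KMS} M. Kazarian, R. Montgomery, B. Shapiro, Characteristic
classes for the degenerations of two-plane fields in four dimensions,
arXiv:dg-ga/9704001.

\bibitem[Lob]{Lob} C. Lobry, Une propri\'et\'e g\'en\'erique des couples de
champs de vecteurs, {\em Czechoslovak Math. J.} 22 (1972), 230--237.

\bibitem[Lot]{Lot} M. Lothaire, {\em Combinatorics on Words},
Addison-Wesley, 1983.

\bibitem[MP]{MP} J. Merker, E. Porten, Holomorphic extension of CR functions,
envelopes of holomorphy and removable singularities, arXiv:math/0701531.

\bibitem[Tan]{Tan} N. Tanaka, On differential systems, graded Lie algebras
and pseudo-groups, {\em J. Math. Kyoto Univ.} 10 (1970), 1--82.

\bibitem[VG]{VG} A.~M. Vershik, V.~Ya. Gershkovich, Nonholonomic dynamical
systems. Geometry of distributions and variational problems, {\em Itogi Nauki
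i Tekhniki, Sovrem. Probl. Mat. Fund. Napr.} 16, VINITI, 1987, 5--85.

\bibitem[Yom]{Yom} Y. Yomdin, The geometry of critical and near-critical
values of differentiable mappings, {\em Math. Ann.} 264 (1983), 495--515.

\end{thebibliography}

\end{document}
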